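\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\oo{\mathcal O}
\newcommand\W{\mathcal W}
\newcommand\J{\mathcal J}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\B{\mathcal B}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Mukai's two-form and Lazarsfeld-Mukai bundles]{Mukai's two-form and the stability of rank-$3$ Lazarsfeld-Mukai bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a $K3$ surface, and suppose that a general curve in $|L|$ has Clifford dimension $1$ and maximal gonality. We give a short proof of Lelli-Chiesa's two theorems on nets carried by curves in $|L|$: the Donagi-Morrison lifting theorem when the Brill-Noether number is negative, and the stability theorem for Lazarsfeld-Mukai bundles when it is not. Both follow from one numerical computation. The parameter counts on stacks of filtrations are replaced by the subadditivity of the rank of a two-form. The bounds improve slightly, and no pair $(g,d)$ has to be excluded.
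\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Since Lazarsfeld's proof of the Gieseker-Petri Theorem \cite{Laz}, a complete, base point free linear series $A$ on a smooth curve $C$ in a $K3$ surface $S$ has been studied through a vector bundle on $S$, the Lazarsfeld-Mukai bundle $E_{C,A}$. If $C$ does not generate $\Pic(S)$, this bundle may fail to be stable. Its destabilizing subsheaves then relate $A$ to line bundles on the surface.

We work over $\mathbb C$. Fix an ample line bundle $L$ on $S$ with $L^2=2g-2$. Let $|L|_s$ be the set of smooth, irreducible curves in $|L|$, and let $\W^r_d(|L|)$ be the variety of pairs $(C,A)$ with $C\in|L|_s$ and $A\in W^r_d(C)$. As usual, $\rho(g,r,d)=g-(r+1)(g-d+r)$ and $\Cliff(A)=\deg A-2h^0(A)+2$.

The following terminology is that of \cite{LC1}, after \cite{DM}. A line bundle $M$ on $S$ is \emph{adapted} to $|L|$ if
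\begin{itemize}
\item[(i)] both $M$ and $L\otimes M^\vee$ have at least two independent sections, and
\item[(ii)] $h^0(C,M|_C)$ takes the same value for all $C\in|L|_s$.
\end{itemize}
The system $|A|$ is \emph{contained} in $|M\otimes\oo_C|$ if $h^0(C,M|_C\otimes A^\vee)>0$. For brevity, we call $M$ a \emph{lift} of $A$ if $M$ is adapted to $|L|$, the system $|A|$ is contained in $|M\otimes\oo_C|$, and $\Cliff(M|_C)\le\Cliff(A)$.

Donagi and Morrison \cite{DM} constructed lifts of pencils with negative Brill-Noether number, and conjectured an analogue for series of higher dimension. Lelli-Chiesa \cite{LC1} treated nets under the hypothesis
\begin{equation}\tag{$*$}
\begin{gathered}
\text{$L$ is ample, and a general curve in $|L|$ is smooth of genus $g$,}\\
\text{Clifford dimension $1$ and gonality $k=\lfloor (g+3)/2\rfloor$.}
\end{gathered}
\end{equation}
We reprove her two main theorems in the following form.

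\begin{thm}\label{thm:lift}
Assume $(*)$. Let $C\in|L|_s$, and let $A$ be a complete, base point free $g^2_d$ on $C$ with $\rho(g,2,d)<0$. Then $A$ has a lift $M$ such that $M\cdot C\le(7g-6)/6$.
\end{thm}

\begin{thm}\label{thm:stab}
Assume $(*)$ and $\rho(g,2,d)\ge0$. Let $\W$ be an irreducible component of $\W^2_d(|L|)$ whose general point is a complete, base point free net.
\begin{itemize}
\item[(a)] If $d>g+2-k/2$, and in particular if $d>\frac34g+\frac32$, then $E_{C,A}$ is $\mu_L$-stable for general $(C,A)\in\W$.
\item[(b)] If $E_{C,A}$ is not $\mu_L$-stable for general $(C,A)\in\W$, then there is one line bundle $M$, with $M\cdot L\le(7g-6)/6$, which is a lift of $A$ for general $(C,A)\in\W$.
\end{itemize}
\end{thm}

Since $(7g-6)/6\le(4g-4)/3$ for $g\ge2$, these statements contain Theorems 1.1 and 1.2 of \cite{LC1}. In the second of those theorems the threshold for $d$ is $\frac34g+2$, the component is assumed to dominate $|L|$, and the pairs $(g,d)=(2,4),(4,5),(6,6),(10,9)$ are excluded. The model for Theorem \ref{thm:stab} in the case of pencils is due to Aprodu and Farkas \cite{AF}.

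Other lifting theorems have appeared since. Lelli-Chiesa \cite{LC2} considered series computing the Clifford index and, on surfaces without $(-2)$-curves, series with no unexpected secant varieties up to deformation. Her appendix with Knutsen shows that lifts need not exist in general. Rasmussen \cite{Ras} dealt with nets of degree at most $L^2/6$, and Auel and Haburcak \cite{AH} extended the analysis of \cite{LC1} to series $g^3_d$ of bounded degree. Recently Shatova \cite{Sha} introduced harmonic filtrations in order to prove that smooth curves in the polarization of a Brill-Noether general $K3$ surface are Brill-Noether general. Haburcak \cite{Hab} used them to lift series computing the Brill-Noether special Clifford index. These results have different hypotheses, and we know of no proof of the two theorems of \cite{LC1} other than the original one.

That proof sorts non-stable bundles by the shape of their Harder-Narasimhan and Jordan-H\"older filtrations. It then carries out three parameter counts, involving Artin stacks of extensions, Quot schemes and Grassmann bundles. We use one inequality instead. If $E^1,\dots,E^n$ are the stable factors of $E_{C,A}$, it reads
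\begin{equation}\label{eq:intro}
2\rho(g,r,d)\le\sum_{i=1}^n\dim\Ext^1(E^i,E^i).
\end{equation}
This is trivially true if $\rho(g,r,d)<0$. Our main observation is that it also holds at a general point of a component of $\W^r_d(|L|)$. Indeed, the symplectic form of the relative Picard variety has rank at least $2\rho(g,r,d)$ on the component, where it is the sum of the two-forms induced by the $E^i$. For $r=2$, a short computation starting from \eqref{eq:intro} then gives both theorems.

Several ingredients are borrowed. Filtering $E_{C,A}$ by slope, bounding intersection numbers by the Clifford index, and taking for $M$ the determinant of a rank-$2$ quotient are ideas of \cite{LC1}, which builds on \cite{GL,DM}; we prove all that we need of them. A similar bookkeeping with Mukai vectors of simple factors occurs in \cite{Sha}. Bounding the size of a family by means of an induced two-form goes back to Mumford \cite{Mum}. For general $K3$ surfaces, the symplectic geometry of Brill-Noether loci was studied by Markman \cite{Mark} and Voisin \cite[\S4.1]{Voi}.

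Sections \ref{sec:LM} and \ref{sec:sheaves} collect the background on Lazarsfeld-Mukai bundles and on sheaves on $K3$ surfaces. Section \ref{sec:comp} proves \eqref{eq:intro} for every $r$. Section \ref{sec:three} contains the computation in rank $3$ and ends with the proofs of the theorems. The two-form is needed only for Theorem \ref{thm:stab}.

\section{Lazarsfeld-Mukai bundles and their quotients}\label{sec:LM}

We identify line bundles on $S$ with their first Chern classes and often write them additively. Let $A$ be a complete, base point free $g^r_d$ on $C\in|L|_s$. The bundle $E=E_{C,A}$ is the dual of the kernel of the evaluation map $H^0(A)\otimes\oo_S\to A$. It fits in an exact sequence
\begin{equation}\label{eq:LM}
0\to H^0(A)^\vee\otimes\oo_S\to E\to\omega_C\otimes A^\vee\to0,
\end{equation}
and the definition gives (cf. \cite{Laz})
$$
\rk E=r+1,\qquad c_1(E)=L,\qquad c_2(E)=d,\qquad h^1(E)=h^2(E)=0.
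$$
The next lemma is a variant of a standard fact (cf. \cite{GL} and \cite[\S3]{LC1}). It allows $A$ to be non-special.

\begin{lem}\label{lem:quot}
Let $Q\neq0$ be a torsion free quotient of $E$, and suppose that $M:=\det Q$ satisfies $M\cdot L<L^2$. Then $M$ is nef, $h^0(M)\ge2$ and $h^0(Q)>\rk Q$.
\end{lem}

\begin{proof}
Put $q=\rk Q$, and let $U\subset H^0(Q)$ be the image of $H^0(A)^\vee$. By \eqref{eq:LM}, $U$ generates $Q$ away from $C$. As $Q$ is locally free off a finite set, there is a map $\bigwedge^qU\to H^0(M)$. Its image defines a non-empty linear system $\mathfrak d$ whose only possible fixed curve is $C$. But no divisor in $|M|$ contains $C$, because $(M-L)\cdot L<0$. So $\mathfrak d$ has no fixed curve, and $M$ is nef.

If $\mathfrak d$ consisted of a single divisor, that divisor would be zero. Then $q$ sections would trivialize $Q^{\vee\vee}$, contradicting $\Hom(E,\oo_S)=H^2(E)^\vee=0$. Hence $\dim\mathfrak d\ge1$, which gives both $h^0(M)\ge2$ and $\dim U>q$.
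\end{proof}

We will also restrict line bundles to curves. Let $D\in\Pic(S)$ satisfy $0<D\cdot L<L^2$. Then $h^2(D)=h^0(D-L)=0$, so for every $C'\in|L|_s$ Riemann-Roch gives
\begin{equation}\label{eq:restr}
h^0(D|_{C'})\ge h^0(D)\ge2+\tfrac12D^2,
\qquad\text{and hence}\qquad
\Cliff(D|_{C'})\le D\cdot(L-D)-2.
\end{equation}

\section{Stable sheaves and Mukai's two-form}\label{sec:sheaves}

The slope of a torsion free sheaf $F\ne0$ on $S$ is $\mu_L(F)=c_1(F)\cdot L/\rk F$. By a \emph{stable filtration} of a vector bundle $E$ we mean a filtration
$$
0=E_0\subset E_1\subset\dots\subset E_n=E
$$
whose factors $E^i:=E_i/E_{i-1}$ are torsion free and $\mu_L$-stable, with $\mu_L(E^1)\ge\dots\ge\mu_L(E^n)$. One is obtained by refining the Harder-Narasimhan filtration with Jordan-H\"older filtrations of its factors \cite[\S1.6]{HL}. Note that $\mu_L(E^1)\ge\mu_L(E)\ge\mu_L(E^n)$.

For a coherent sheaf $F$ we set
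\begin{align}
s(F)&:=\chi(F)-\rk F=\rk F+\tfrac12c_1(F)^2-c_2(F),\label{eq:s}\\
\rho(F)&:=1-\tfrac12\chi(F,F)=1+\tfrac12c_1(F)^2-\rk(F)\,s(F),\label{eq:rho}
\end{align}
where the second equality in each line is Riemann-Roch \cite[\S6.1]{HL}. The integer $s$ is additive in exact sequences, and
$$
s(E_{C,A})=g-d+r,\qquad\rho(E_{C,A})=\rho(g,r,d).
$$
A $\mu_L$-stable sheaf is simple, so Serre duality gives
\begin{equation}\label{eq:simple}
2\rho(F)=\dim\Ext^1(F,F)\ge0\qquad\text{if $F$ is $\mu_L$-stable.}
\end{equation}

Now fix an isomorphism $H^2(\oo_S)\simeq\mathbb C$. Let $T$ be a smooth affine variety and $\F$ a $T$-flat coherent sheaf on $S\times T$, with Kodaira-Spencer maps $\kappa_t\colon T_tT\to\Ext^1(\F_t,\F_t)$. \emph{Mukai's two-form} $\sigma_\F$ on $T$ is given at $t$ by
$$
\sigma_\F(u,v)=\tr\bigl(\kappa_t(u)\circ\kappa_t(v)\bigr)\in H^2(\oo_S)\simeq\mathbb C.
$$
Since it factors through $\kappa_t$, it vanishes for a constant family, and its rank at $t$ is at most $\dim\Ext^1(\F_t,\F_t)$. We use two classical facts about it.

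\begin{itemize}
\item[(M1)] \emph{If $0\to\F'\to\F\to\F''\to0$ is an exact sequence of $T$-flat sheaves, then $\sigma_\F=\sigma_{\F'}+\sigma_{\F''}$.} Indeed, consider the Chern character $\mathrm{ch}_2(\F)\in H^2(S\times T,\Omega^2_{S\times T})$, defined by the trace of the square of the Atiyah class. Up to a universal non-zero constant, $\sigma_\F$ is its K\"unneth component in $H^2(\oo_S)\otimes H^0(\Omega^2_T)$ \cite[\S\S10.1, 10.3]{HL}, and the Chern character is additive.

\item[(M2)] Let $\J^e\to|L|_s$ be the relative Picard variety of degree $e$, which is smooth of dimension $2g$. Regard its points as torsion sheaves $B$ on $S$. \emph{Then $\J^e$ is open in the moduli space of simple sheaves on $S$, its tangent space at $B$ is $\Ext^1(B,B)$, and the form $\tr(a\circ b)$ on this space is non-degenerate} \cite[Theorem 0.1 and Example 0.5]{Muk}.
\end{itemize}

\section{Stable filtrations along a component of $\W^r_d(|L|)$}\label{sec:comp}

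In this section $r$ is arbitrary and no assumption is made on the gonality.

\begin{prop}\label{prop:form}
Let $\W$ be an irreducible component of $\W^r_d(|L|)$ whose general point is a complete, base point free $g^r_d$. For general $(C,A)\in\W$, the bundle $E_{C,A}$ has a stable filtration such that
\begin{equation}\label{eq:key}
\sum_{i=1}^n\rho(E^i)\ge\rho(g,r,d),
\end{equation}
and such that $n$ and the classes $c_1(E^i)$ do not depend on $(C,A)$.
\end{prop}

\begin{proof}
Give $\W$ its reduced structure, and choose a stable filtration of the Lazarsfeld-Mukai bundle at its geometric generic point. The linear series, the sequence \eqref{eq:LM} and the filtration are defined over a finite extension of $\mathbb C(\W)$. They therefore spread out over a smooth, irreducible affine variety $T$ which is \'etale over the smooth locus of $\W$. On $S\times T$ we obtain
$$
0\to\oo_{S\times T}^{\oplus(r+1)}\to\E\to\B\to0,\qquad 0=\E_0\subset\E_1\subset\dots\subset\E_n=\E.
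$$
By generic flatness and the openness of $\mu_L$-stability \cite{Maru}, we may shrink $T$ so that $\B$ and the factors $\E^i=\E_i/\E_{i-1}$ are $T$-flat, and so that over each $t\in T$ we get the sequence \eqref{eq:LM} of the corresponding pair $(C,A)$ together with a stable filtration of $E_{C,A}$. The classes $c_1(\E^i_t)$ are constant, and the image of $T$ is open and dense in $\W$. By (M1),
\begin{equation}\label{eq:sum}
\sigma_\B=\sigma_\E=\sigma_{\E^1}+\dots+\sigma_{\E^n}.
\end{equation}

We compare ranks at a point $t\in T$. Since $\W^r_d(|L|)$ is a determinantal locus in $\J^d$, the codimension $c$ of $\W$ is at most $(r+1)(g-d+r)$ \cite[Ch.~XXI, \S3]{ACG}. Identify $\J^d$ with $\J^{2g-2-d}$ by $A\mapsto\omega_C\otimes A^\vee$. By (M2), the form $\sigma_\B$ at $t$ is the restriction of a symplectic form on a space of dimension $2g$ to a subspace of codimension $c$. Its kernel lies in the orthogonal of that subspace, which has dimension $c$. So its rank is at least $2g-2c\ge2\rho(g,r,d)$. On the other hand, $\sigma_{\E^i}$ has rank at most $2\rho(\E^i_t)$ by \eqref{eq:simple}. The rank of a sum of forms is at most the sum of their ranks, so \eqref{eq:sum} gives \eqref{eq:key}.
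\end{proof}

\section{Non-stable Lazarsfeld-Mukai bundles of rank $3$}\label{sec:three}

From now on we assume $(*)$, so that $(g+2)/2\le k\le(g+3)/2$. Let $A$ be a complete, base point free $g^2_d$ on an arbitrary curve $C\in|L|_s$. Suppose that $E=E_{C,A}$ is given with a stable filtration of length $n\ge2$; thus $n$ is $2$ or $3$. Write
$$
r_i=\rk E^i,\qquad D_i=c_1(E^i),\qquad s_i=s(E^i),\qquad s=\sum_is_i=g-d+2.
$$

\begin{lem}\label{lem:gon}
One has $D_n\cdot L\ge k$ and $g\ge4$. Moreover, $D_i\cdot(L-D_i)\ge k$ for every $i$.
\end{lem}

\begin{proof}
Let $C_0\in|L|_s$ be general. By $(*)$ it has gonality $k$ and Clifford index $k-2$. As $\mu_L(E)=(2g-2)/3$, the order of the slopes gives
$$
D_1\cdot L\ge\tfrac13(2g-2)\ge k-2,\qquad D_n\cdot L\le\tfrac23(2g-2)<L^2.
$$
By Lemma \ref{lem:quot} applied to $E^n$, we have $h^0(D_n)\ge2$. Then $h^0(D_n|_{C_0})\ge2$ by \eqref{eq:restr}, and so $D_n\cdot L\ge k$. In particular $k\le(4g-4)/3$, which rules out $g=2,3$.

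If $n=3$, all factors have rank $1$, so $D_2\cdot L\ge D_3\cdot L\ge k$. Thus, for either value of $n$, each $D_i\cdot L$ is positive and at least $k-2$. Fix $i$ and put $D=D_i$ and $D'=L-D_i$. Being the sum of the other $D_j$, the class $D'$ satisfies the same two bounds.

If $D^2<0$, then $D^2\le-2$ and $D\cdot D'=D\cdot L-D^2\ge k$. The same argument applies if $D'^2<0$. Otherwise \eqref{eq:restr} shows that $D|_{C_0}$ and its residual $D'|_{C_0}$ both have at least two sections, and that
$$
k-2\le\Cliff(D|_{C_0})\le D\cdot D'-2. \qedhere
$$
\end{proof}

\begin{prop}\label{prop:main}
Suppose in addition that the filtration satisfies \eqref{eq:key}. Then:
\begin{itemize}
\item[(a)] $n=2$, and $N:=E_1$ is a line bundle with $h^0(N)\ge2$ and $N\cdot L\ge\frac56g-1$;
\item[(b)] $d\le g+2-k/2$;
\item[(c)] $M:=L-N=D_2$ is a lift of $A$, and $M\cdot L\le(7g-6)/6$.
\end{itemize}
\end{prop}

\begin{proof}
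Put $P=\sum_{i<j}D_i\cdot D_j$ and $R=\sum_i\rho(E^i)$. Substituting \eqref{eq:rho} into $g-1=P+\frac12\sum_iD_i^2$, we obtain
\begin{equation}\label{eq:genus}
g=P-(n-1)+R+\sum_ir_is_i.
\end{equation}
We have $R\ge0$ by \eqref{eq:simple}, and $R+3s\ge g$ by \eqref{eq:key}. Consequently
\begin{equation}\label{eq:R}
R+s\ge\frac g3,\qquad R+2s\ge\frac{2g}3.
\end{equation}

(a) Suppose that $n=3$. Lemma \ref{lem:gon} gives $2P=\sum_iD_i\cdot(L-D_i)\ge3k$. By \eqref{eq:genus} and \eqref{eq:R},
$$
g=P-2+(R+s)\ge\frac{3(g+2)}4-2+\frac g3,
$$
that is, $g\le6$. The same lemma gives $2g-2\ge3D_3\cdot L\ge3k\ge\frac32(g+2)$, that is, $g\ge10$. This contradiction shows that $n=2$. In particular $P=D_1\cdot D_2\ge k$.

Let $E^j$ be the factor of rank $1$, so that $\sum_ir_is_i=2s-s_j$. By \eqref{eq:genus} and \eqref{eq:R},
$$
s_j=P-1+(R+2s)-g\ge\frac{g+2}2-1+\frac{2g}3-g=\frac g6.
$$
In particular the integer $s_j$ is positive. The inequality $\rho(E^j)\ge0$ says that $D_j^2\ge2s_j-2$. Hence $D_j^2\ge0$, and
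$$
D_j\cdot L=D_j^2+P\ge\frac g3-2+\frac{g+2}2=\frac{5g}6-1>\frac{2g-2}3=\mu_L(E),
$$
where the strict inequality holds because $g>2$. Since $\mu_L(E^2)\le\mu_L(E)$, we must have $j=1$. The sheaf $N=E_1$ is saturated in a vector bundle, so it is reflexive, and hence a line bundle. Finally $h^0(N)\ge2$ by \eqref{eq:restr}.

(b) Let $Q=E/N$. We have $h^0(Q)\ge3$ by Lemma \ref{lem:quot}, and $h^1(Q)=0$ because $h^1(E)=h^2(N)=0$. Therefore $s_2=\chi(Q)-2\ge1$. Now \eqref{eq:genus} and $R\ge g-3s$ give
$$
g=P-1+R+s+s_2\ge k+g-2s.
$$
So $s\ge k/2$, which is the claim.

(c) The bound on $M\cdot L=2g-2-N\cdot L$ follows from (a). The remaining verification follows \cite[\S7]{LC1}. From $\rho(Q)\ge0$ and \eqref{eq:s} we get
$$
M^2\ge4s_2-2>0,\qquad c_2(Q)=2+\tfrac12M^2-s_2\ge s_2+1\ge2.
$$
By Lemma \ref{lem:quot}, $M$ is nef and $h^0(M)\ge2$. As $M$ is also big, $h^1(M)=0$ by Kawamata-Viehweg vanishing. For any $C'\in|L|_s$, the sequence $0\to N^\vee\to M\to M|_{C'}\to0$ then gives $h^0(M|_{C'})=h^0(M)+h^1(N^\vee)$, which does not depend on $C'$. Since $h^0(N)\ge2$, the bundle $M$ is adapted to $|L|$.

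Next, $d=M\cdot N+c_2(Q)$, so \eqref{eq:restr} yields
$$
\Cliff(M|_C)\le M\cdot N-2=d-c_2(Q)-2\le d-4=\Cliff(A).
$$

Lastly, $\Hom(N,\oo_S)=0$, so by \eqref{eq:LM} the composition $N\to E\to\omega_C\otimes A^\vee$ is non-zero. As $\omega_C=L|_C$, it is a non-zero section of $M|_C\otimes A^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Choose any stable filtration of $E_{C,A}$. Since $\rho(E_{C,A})=\rho(g,2,d)<0$, it follows from \eqref{eq:simple} that $n\ge2$ and that \eqref{eq:key} holds. Proposition \ref{prop:main}(c) gives the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For general $(C,A)\in\W$, take the filtration given by Proposition \ref{prop:form}. If $n=1$, then $E_{C,A}$ is $\mu_L$-stable. If $n\ge2$, then Proposition \ref{prop:main} applies. Its part (b) gives $d\le g+2-k/2\le\frac34g+\frac32$, which proves (a). Its part (c) proves (b), because $M=c_1(E^2)$ does not depend on the general pair $(C,A)$.
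\end{proof}

\end{document}
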